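\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\fp}{\mathrm{f.p.}\!}

\begin{document}

\title{Average shape of Barkhausen avalanches as a function of the magnetization beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the average Barkhausen signal as a function of the magnetization, for avalanches of a given size, beyond mean field. In amorphous films this shape has been described by the postulated form $[x(1-x)]^{1-1/\gamma}$, where $x$ is the completed fraction of the avalanche and $\gamma=1/\sigma\nu z$. Working to first order in the $\varepsilon$ expansion of the depinning transition, we obtain the Laplace transform of the shape for all avalanche sizes and invert it in the scaling regime. The postulated exponent is correct at both ends of the avalanche, but the form is not exact. It is multiplied by a universal function, which we determine together with the amplitude. The shape leans towards the end of the avalanche, with centroid at $x=\frac12+(2-\gamma)\left(\frac{567}{32}\ln3-\frac{27}{2}\ln2-\frac{121}{12}\right)$, and this shift grows as the size approaches the cutoff. The effect is opposite in sign to that of eddy currents, and is estimated at a few percent of the signal for amorphous films.
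\end{abstract}

\maketitle

\section{Introduction}

A slowly magnetized ferromagnet responds through avalanches of its domain walls (DWs), which a pickup coil records as Barkhausen noise (BN)~\cite{DZreview}. Their sizes and durations are distributed as power laws, as in many other systems with crackling noise~\cite{Sethna}. The exponents sort soft magnets into two classes~\cite{DZ2000,ZCDS}. Polycrystalline samples are dominated by dipolar forces and behave as in mean field. Amorphous samples are dominated by the short-range surface tension of the wall and do not.

Average avalanche shapes test a theory more severely than exponents do. Let $V(t)$ be the signal, $S(t)=\int_0^tV\,dt'$ the magnetization change since the start of the avalanche, $s$ its final size and $T$ its duration. The exponent $\gamma=1/\sigma\nu z$ is defined by $\langle s\rangle_T\sim T^\gamma$. Three shapes are in use: $V$ against $t$ at fixed $T$, $V$ against $t$ at fixed $s$, and $V$ against $S$ at fixed $s$. We write the last one as $\langle V(S|s)\rangle$.

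On the experimental side, S.~Papanikolaou {\it et al.}~\cite{Papa} found the mean-field shapes in Permalloy films. F.~Bohn {\it et al.}~\cite{Bohn14} placed amorphous FeSiB films, $100$ to $1000$~nm thick, in the short-range class. They described the shape at fixed duration by $[(t/T)(1-t/T)]^{\gamma-1}$, following L.~Laurson {\it et al.}~\cite{Laurson}. By analogy they proposed
\begin{equation}
\langle V(S|s)\rangle\propto[s\,x(1-x)]^{1-1/\gamma},\qquad x=S/s ,
\label{ansatz}
\end{equation}
as the general form for non-mean-field systems, and reported agreement with their data. The same observable was later measured for a wider set of films~\cite{Bohn18}.

On the theoretical side, Eq.~(\ref{ansatz}) with $\gamma=2$ is the semicircle of the Alessandro-Beatrice-Bertotti-Montorsi (ABBM) model~\cite{ABBM,BCC,Colaiori}. Extensions of that model with eddy currents or a second degree of freedom produce asymmetric pulses~\cite{ZCCD,DLW13,BP}. P.~Le~Doussal and K.~J.~Wiese~\cite{LW12,LW13} went beyond mean field with the functional renormalization group (FRG), expanding in $\varepsilon=4-d$ for a wall of dimension $d$. The work closest to ours is by A.~Dobrinevski, P.~Le~Doussal, and K.~J.~Wiese~\cite{DLW14}. They obtained both time-resolved shapes to order $\varepsilon$, and found the one at fixed duration to be skewed towards the end. G.~Durin {\it et al.}~\cite{Durin16} confirmed the time-resolved shape at fixed size in an FeSiB film. These results do not determine $\langle V(S|s)\rangle$, because $S(t)$ fluctuates and is correlated with $V(t)$. To our knowledge this shape has not been calculated below the upper critical dimension, and Eq.~(\ref{ansatz}) has never been derived.

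In this paper we calculate $\langle V(S|s)\rangle$ to order $\varepsilon$. We derive the endpoint exponents of Eq.~(\ref{ansatz}), show that the form itself fails at this order, and give the function that replaces it, Eqs.~(\ref{main})--(\ref{Dx}). We also obtain the centroid and the area of the shape in closed form for every ratio of the size to its cutoff. The only input is the published one-loop theory stated in Sec.~\ref{model}. The results therefore have the status of an FRG expansion, and their use at $\varepsilon=2$ is an extrapolation.

\section{Model}
\label{model}

We consider an overdamped wall with displacement $u(y,t)$, $y\in\mathbb R^d$,
\begin{equation}
\eta\,\partial_tu=\nabla^2u-m^2u+f+F(u,y).
\end{equation}
Here $f$ is the applied field, $F$ is a short-range correlated pinning force, and the mass $m$ provides the cutoff, as the demagnetizing field does in a sample. The signal is $V=\int d^dy\,\dot u$. Avalanches are triggered by infinitesimal increases of $f$. We write $\mathcal N[\cdots]$ for the sum over avalanches per unit field and unit wall area, and $P(s)=\mathcal N[\delta(s'-s)]$ for the density of their sizes $s'$.

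We use the following results of Refs.~\cite{LW13,DLW14}, in the formulation of Ref.~\cite{TL}.

(i) To order $\varepsilon$, single avalanches have the statistics of the Brownian force model with a random mass,
\begin{equation}
\eta_0\partial_t\dot u=[\nabla^2-m_0^2-\xi(y)]\dot u+\sqrt{2\sigma_0\dot u}\;\zeta(y,t)+\dot f .
\label{BFM}
\end{equation}
Here $\zeta$ is a unit white noise and $\xi$ is a static Gaussian field with $\overline{\xi(y)\xi(y')}=g\,\delta^d(y-y')$. Averages are expanded to first order in $g$, which is negative. The bare parameters $\eta_0,m_0,\sigma_0$ absorb the ultraviolet divergences.

(ii) At the depinning fixed point, $g=-16\pi^2\kappa$ in units $m=1$, with
\begin{equation}
\kappa=2-\gamma=\varepsilon/9+O(\varepsilon^2).
\end{equation}
Loop integrals are taken at $d=4$. With $E=q^2$ and a cutoff $\Lambda$, this means $g\int d^dq/(2\pi)^d\to-\kappa\int_0^\Lambda E\,dE$.

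(iii) At fixed $\xi$, the generating functional of Eq.~(\ref{BFM}) is given exactly by a nonlinear diffusion equation, the instanton equation. For the sources needed here it is Eq.~(\ref{inst}) below.

Sizes are measured in units of $S_m=\langle s^2\rangle/2\langle s\rangle$. Times are measured in units of $\tau_m$, the mean delay of the linear response of $V$ to a field step. We first set the bare parameters to one, and restore their $O(\kappa)$ shifts in Sec.~\ref{ren}.

Consider, at a time $t$ after the trigger,
\begin{equation}
\bar w(t)=\mathcal N\!\left[1-e^{-p_1S(t)-p_2[s-S(t)]-\mu V(t)}\right].
\end{equation}
By (iii), $\bar w$ is the average over $\xi$ of the solution of
\begin{equation}
\partial_tw=\nabla^2w-(1+\xi)w-w^2+p_1,\qquad w(y,0)=w_*(y)+\mu ,
\label{inst}
\end{equation}
where $w_*$ is the stationary solution with $p_2$ in place of $p_1$. The shape enters through $M(S,s)=P(s)\langle V(S|s)\rangle$. Since $dS=V\,dt$, its double Laplace transform is
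\begin{equation}
\hat M\equiv\int_0^\infty\!ds\int_0^s\!dS\,M\,e^{-p_1S-p_2(s-S)}
=-\int_0^\infty\!dt\,\partial_\mu^2\bar w\,\Big|_{\mu=0}.
\label{Mhat}
\end{equation}
Throughout we use the variables
\begin{equation}
a=\sqrt{1+4p_1},\quad b=\sqrt{1+4p_2},\quad \beta=b+2\mu,\quad
c=\frac ba,\quad r=\frac{b-a}{b+a}.
\end{equation}
Euler's constant is denoted by $\gE$.

\section{Results and discussion}

We first evaluate Eq.~(\ref{Mhat}) for arbitrary sizes. We then fix the units, invert the transform in the scaling regime, and turn to the asymmetry.

\subsection{Laplace transform of the shape}

At $\xi=0$ the solution $w_0$ of Eq.~(\ref{inst}) is uniform. The function $\Omega=1+2w_0$ obeys $\dot\Omega=(a^2-\Omega^2)/2$ with $\Omega(0)=\beta$, so that
\begin{equation}
\Omega=2\dot\psi/\psi,\qquad \psi(t)=\cosh\frac{at}{2}+\frac\beta a\sinh\frac{at}{2}.
\label{psi}
\end{equation}
Hence $\int_0^\infty[w_0-w_0(\infty)]dt=\ln[(a+\beta)/2a]$ and $\hat M_0=4/(a+b)^2$. This is the transform of
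\begin{equation}
M_0=\frac{2e^{-s/4}}{\pi s}\sqrt{x(1-x)} .
\end{equation}
Dividing by $P_0=e^{-s/4}/(2\sqrt\pi s^{3/2})$ gives the ABBM semicircle. With the bare parameters restored it reads
\begin{equation}
\langle V(S|s)\rangle_0=\frac{\sqrt{\sigma_0}}{\eta_0}\,\frac{4}{\sqrt\pi}\sqrt{s\,x(1-x)} ,
\label{tree}
\end{equation}
independently of $m_0$.

To include the disorder, write $w=w_0-\int_q\xi_qe^{iqy}\phi(E,t)+w_2+\cdots$, with $w_2$ quadratic in $\xi$. Equation~(\ref{inst}) gives
\begin{equation}
\dot\phi=-(E+\Omega)\phi+w_0,\qquad \dot{\bar w}_2=-\Omega\bar w_2+J,\qquad
J=-\kappa\int_0^\Lambda\!E\,dE\,(\phi-\phi^2).
\label{pert}
\end{equation}
The stationary problem supplies $\phi(E,0)=(b-1)/[2(E+b)]$ and $\bar w_2(0)=J(0)/b$. The substitution $1-2\phi=(E+1)X$ turns these equations into
\begin{equation}
\dot X=1-(E+\Omega)X,\quad X(0)=\frac1{E+b},\qquad
J=\frac\kappa4\int_0^\Lambda\!E\,dE\,[(E+1)^2X^2-1].
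\label{XJ}
\end{equation}
The function $h=2/(a+\Omega)$ satisfies $\Omega h-\dot h=1$, so $d(h\bar w_2)/dt=hJ-\bar w_2$. Up to a term independent of $\mu$,
\begin{equation}
\int_0^\infty\![\bar w_2-\bar w_2(\infty)]\,dt=\frac{2J(0)}{b(a+\beta)}
+\int_0^\infty\!dt\left[\frac{2J(t)}{a+\Omega}-\frac{J(\infty)}a\right].
\label{Z1}
\end{equation}
We must apply $-\partial_\mu^2=-4\partial_\beta^2$ to this expression at $\beta=b$.

The constant term of the bracket in $J$ is elementary, because $h-1/a=-\dot h/a$. It contributes $\kappa\hat M_0\int E\,dE/(ab)$. For the term in $X^2$, set $X_a=1/(E+a)$ and $X_b=1/(E+b)$, and define
\begin{equation}
\mathcal F(\beta,X_0)=\int_0^\infty\!dt\left[\frac{2X(t)^2}{a+\Omega(t)}-\frac{X_a^2}{a}\right]
\end{equation}
as a function of the initial values $\Omega(0)=\beta$ and $X(0)=X_0$. Shifting the origin of time gives
\begin{equation}
\frac{a^2-\beta^2}{2}\,\partial_\beta\mathcal F+[1-(E+\beta)X_0]\,\partial_{X_0}\mathcal F
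+\frac{2X_0^2}{a+\beta}-\frac{X_a^2}a=0 .
\end{equation}
The coefficient of $\partial_{X_0}\mathcal F$ vanishes at the point of interest, $\beta=b$ and $X_0=X_b$. There, this equation and its $\beta$ derivative give
\begin{align}
\partial_\beta\mathcal F&=\frac{2}{b^2-a^2}\left[\frac{2X_b^2}{a+b}-\frac{X_a^2}a\right],\\
\partial_\beta^2\mathcal F&=-\frac{2}{b^2-a^2}\left[b\,\partial_\beta\mathcal F+\frac{2X_b^2}{(a+b)^2}+X_b\,\partial_{X_0}\mathcal F\right].
\end{align}
From now on $\beta=b$. Since $\partial X(t)/\partial X_0=e^{-Et}/\psi^2$ and $a+\Omega=(a+b)e^{at/2}/\psi$, we have $\partial_{X_0}\mathcal F=4G/(a+b)$, where
\begin{equation}
G=\int_0^\infty\!dt\,\frac{e^{-(E+a/2)t}}{\psi(t)}X(t),\qquad
X(t)=\frac{e^{-Et}}{\psi(t)^2}\left[\frac1{E+b}+\int_0^t\!dt'\,e^{Et'}\psi(t')^2\right].
\label{G}
\end{equation}
Define $Q=-\frac14(a+b)^2\partial_\beta^2\{\mathcal F+2X_b^2/[b(a+\beta)]\}$, which includes the first term of Eq.~(\ref{Z1}). Collecting terms,
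\begin{align}
\hat M&=\frac{4}{(a+b)^2}\left\{1+\kappa\int_0^\Lambda\!E\,dE\left[(E+1)^2Q+\frac1{ab}\right]\right\},
\label{result}\\
Q&=\frac{1}{(b-a)^2}\left[\frac{2b-a}{b(E+b)^2}-\frac{b}{a(E+a)^2}\right]+\frac{2G}{(b-a)(E+b)} .
\label{Q}
\end{align}
This determines the shape for all sizes. By its definition, $Q$ is regular at $a=b$ and homogeneous of degree $-4$ in $(E,a,b)$. Integration by parts in Eq.~(\ref{G}) gives, at large $E$,
\begin{equation}
G=\frac1{E^2}-\frac{a+3b}{2E^3}+O(E^{-4}),\qquad
Q=-\frac{1}{abE^2}+\frac1{E^4}+O(E^{-5}).
\label{UV}
\end{equation}

For explicit evaluation set $a=1$, $b=c$, and $z=re^{-t}$. Then $\psi=e^{t/2}(1-z)/(1-r)$ and
\begin{equation}
(1-z)^2X=\frac1{E+1}-\frac{2z}E+\frac{z^2}{E-1}
+\frac{2r(E-c)\,e^{-(E+1)t}}{E(E^2-1)(E+c)} .
\end{equation}
Expanding the integrand of $G$ in $z$ yields, for $|r|<1$,
\begin{gather}
G=\frac{1-r}{E(E^2-1)}\sum_{n\ge0}r^n\left[A_n+\frac{E-c}{E+c}B_n\right],
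\label{Gseries}\\
A_n=\frac{(E-n)(E-n-1)}{E+n+1},\qquad B_n=\frac{n(n+1)}{2E+n+1}.\nonumber
\end{gather}

\subsection{Renormalization and size distribution}
\label{ren}

For small, slowly varying $w_0$, Eq.~(\ref{pert}) gives $\phi-\phi^2\simeq w_0/(E+1)-(\dot w_0+3w_0^2)/(E+1)^2$. The static response, $\tau_m$ and $S_m$ all equal one if the bare parameters cancel these three terms. This requires
\begin{equation}
m_0^2=1-\kappa(\Lambda-\ln\Lambda),\quad
\eta_0=1+\kappa(\ln\Lambda-1),\quad
\sigma_0=1+3\kappa(\ln\Lambda-1).
\label{ct}
\end{equation}

The size density follows from the stationary solution. With $\ell=\ln(\Lambda/b)$,
\begin{equation}
\int_0^\infty\!(1-e^{-p_2s})P\,ds=\frac{b-1}2+\frac\kappa4\left[3b\ell-b-4\ell+2-2\Lambda+\frac{2\Lambda+\ell-1}{b}\right].
\label{PL}
\end{equation}
A term $b^n$ contributes $-2^ne^{-s/4}s^{-1-n/2}/\Gamma(-n/2)$ to $P$, and logarithms follow by differentiating in $n$. Before the shifts (\ref{ct}) are applied,
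\begin{equation}
\frac{P}{P_0}=1+\frac\kappa4\Big[6\ln\Lambda+3\ln s+3\gE-8+4\sqrt{\pi s}
-s(2\Lambda+\ln\Lambda-1)-\frac s2(\ln s+\gE)\Big].
\label{P1}
\end{equation}

Two known results check these conventions. First, the mean-field density is proportional to $\sigma_0^{-1/2}e^{-m_0^4s/4\sigma_0}$. Inserting Eq.~(\ref{ct}) changes the bracket of Eq.~(\ref{P1}) into $3\ln s+3\gE-2+4\sqrt{\pi s}-\frac s2(\ln s+\gE+4)$. This is the one-loop size distribution of Ref.~\cite{LMW}.

Second, drop the mass, set $a=b$, and linearize Eqs.~(\ref{pert}) and (\ref{XJ}) in $\mu$. This gives
\[
\partial_\mu\bar w=e^{-bt}\left\{1+\kappa\left[\frac{bt}2(\ell-1)+\int_0^\Lambda\!dE\,\frac{E(1-e^{-Et})}{(E+b)^2}\right]\right\}.
\]
For $bt\ll1$, its terms in $b$ and $b\ln b$ equal those of Eq.~(\ref{PL}) times $-2t[1+\kappa(2-\gE-\ln\Lambda t)]$. Including the mean-field factor $\sigma_0/\eta_0^2$, the signal at fixed size starts as $2[1+\kappa(1-\gE)]t^{\gamma-1}$. This agrees with Eq.~(35) of Ref.~\cite{DLW14}, so our unit $\tau_m$ is the one used there.

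We now form $M/P$. Split $(E+1)^2=E^2+2E+1$ in Eq.~(\ref{result}). By homogeneity, the three pieces give corrections of relative order $1$, $\sqrt s$ and $s$, up to logarithms. By Eq.~(\ref{UV}), their cutoff dependence is
\begin{equation}
\ln\frac\Lambda a,\qquad -\frac{2\Lambda}{ab},\qquad -\frac1{ab}\ln\frac\Lambda a .
\end{equation}
Now $\hat M_0/(ab)=-\frac14(\partial_{p_1}+\partial_{p_2})\hat M_0$ is the transform of $sM_0/4$. The last two pieces therefore cancel the terms in $s\Lambda$, $s\ln\Lambda$ and $s\ln s$ of Eq.~(\ref{P1}). The remaining $\ln\Lambda$ has coefficient $\kappa(1-\frac32+\frac12)=0$, the three contributions coming from $M$, $P$ and Eq.~(\ref{tree}). The remaining $\ln s$ has coefficient $\kappa(\frac12-\frac34)=-\kappa/4$. This matches $1-1/\gamma=\frac12-\frac\kappa4+O(\kappa^2)$.

\subsection{Universal shape in the scaling regime}

The preceding argument shows that, to first order in $\kappa$,
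\begin{equation}
\langle V(S|s)\rangle=\frac{4}{\sqrt\pi}\,[s\,x(1-x)]^{1-1/\gamma}
\left\{1+\kappa\left[D(x)+\sqrt s\,D_1(x)+s\,D_2(x)\right]\right\}.
\label{main}
\end{equation}
In the scaling regime $s\ll1$ only $D$ survives, and Eq.~(\ref{ansatz}) amounts to the claim that $D$ is constant. Our main result is the following formula for $D$. Define
\begin{align}
H(c)&=\int_0^\infty\!dE\left[\frac{E^3G}{E+c}-1+\frac{1+5c}{2(E+1)}\right],
\label{H}\\
\hat D(c)&=\frac{6c}{(c-1)^2}\left[\ln\frac{1+c}2-c\ln c\right]+\frac{2[H(c)-c]}{c-1}
+\ln\frac{1+c}8+1-\frac\gE4 ,
\label{Dhat}
\end{align}
with $G$ evaluated at $a=1$, $b=c$. Then, for $x=\cos^2(\varphi/2)$ and $0<\varphi<\pi$,
\begin{equation}
D(x)=\frac{\mathrm{Im}\left[e^{i\varphi}\hat D\big(i\cot\frac\varphi2\big)\right]}{\sin\varphi}.
\label{Dx}
\end{equation}
Moreover, $D$ has finite limits at $x=0$ and $x=1$, and is not symmetric about $x=1/2$. We establish these statements in turn.

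{\it Inversion.} Put $v=2x-1=\cos\varphi$, so that $a^2x+b^2(1-x)=\frac14(a+b)^2(1-2rv+r^2)$. Let $U_n$ be the Chebyshev polynomials of the second kind. For $R(x)=\sum_nR_nU_n(v)$, integration over $s$ shows that the transform of $M_0R$ is $\hat M_0$ times
\begin{equation}
\frac2\pi\int_{-1}^1\frac{\sqrt{1-v^2}\,R\,dv}{1-2rv+r^2}=\sum_{n\ge0}R_nr^n .
\label{cheb}
\end{equation}
We also need two logarithms. Set $L=(1-r^2)\ln(1-r^2)/r^2$. The Fourier series of $\ln(1-2r\cos\varphi+r^2)$ and of $\ln(2\sin\varphi)$, together with $2\cos n\varphi=U_n-U_{n-2}$ and $U_{-1}=0$, give in the same normalization
\begin{equation}
\ln s\;\to\;1-\gE+L-2\ln\frac{a+b}4,\qquad \ln[x(1-x)]\;\to\;-L-4\ln2 .
\label{logs}
\end{equation}

For $s\ll1$ we keep only the piece $E^2$ of $(E+1)^2$ in Eq.~(\ref{result}). We use $\int_0^\Lambda E^3dE/(E+c)^2=\frac12\Lambda^2-2c\Lambda+3c^2\ln(\Lambda/c)-c^2+o(1)$ and find
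\begin{equation}
\frac{\hat M}{\hat M_0}=1+\kappa\left[\ln\frac\Lambda a-\frac{3c(2c-1)\ln c}{(c-1)^2}+\frac{2(H-c)}{c-1}\right].
\label{Mscal}
\end{equation}
On the other hand, by Eqs.~(\ref{tree}), (\ref{ct}), (\ref{P1}) and (\ref{main}), this must be the transform of
\begin{equation}
\frac M{M_0}=1+\kappa\left[\ln\Lambda+\tfrac34(\ln s+\gE)-\tfrac32-\tfrac14\ln[s\,x(1-x)]+D(x)\right].
\end{equation}
Apply Eq.~(\ref{logs}) and note that $L=4c(c-1)^{-2}\ln[4c/(1+c)^2]$. Comparison with Eq.~(\ref{Mscal}) shows that the transform (\ref{cheb}) of $D$ is Eq.~(\ref{Dhat}). In other words,
\begin{equation}
\hat D=\sum_{n\ge0}d_nr^n,\qquad D(x)=\sum_{n\ge0}d_nU_n(2x-1).
\label{series}
\end{equation}
The disk $|r|<1$ is the half-plane $\mathrm{Re}\,c>0$. We show next that $\hat D$ is continuous on its closure. Setting $r=e^{i\varphi}$ and using $U_n=\sin[(n+1)\varphi]/\sin\varphi$ then gives Eq.~(\ref{Dx}).

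{\it Endpoints.} Define $H(a,b)$ by Eq.~(\ref{H}) for general $a$ and $b$, with denominator $E+b$ and with $a+5b$ in place of $1+5c$. Take $a\ge0$ and $\mathrm{Re}\,b\ge0$ in a bounded set. Then $|\psi|$ is nondecreasing and is at least as large as both $\cosh(at/2)$ and $(|b|/a)\sinh(at/2)$. It follows that
\[
|X|\le1/E,\qquad |\Omega|\le a+|b|,\qquad |\partial_a\ln\psi|\le t,\qquad |\partial_b\ln\psi|\le t .
\]
Since $\Omega$ and its time derivatives are bounded, the expansion (\ref{UV}) of $G$ is uniform and may be differentiated in $a$ and $b$. The integrand of $H$ and its first derivatives are thus $O(E^{-2})$ at large $E$. For $E<1$ there are two cases.

At $a=1$, the factor $e^{-t/2}$ in Eq.~(\ref{G}) gives $G=O(1/E)$ and $\partial_bG=O(1/E^2)$. The integrand of $H$ and its $b$ derivative are therefore bounded. So $H(c)$ is analytic for $\mathrm{Re}\,c>0$ and continuously differentiable up to the imaginary axis, including $c=0$. Hence $\hat D=C_0+C_1c+o(c)$ as $c\to0$, with real constants.

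At $|b|=1$, we have $|E+b|\ge1$, $G=O(E^{-2})$ and $\partial_aG=O(E^{-3})$. So $H(a,b)$ is continuously differentiable in $a$ down to $a=0$. Rescaling $E$ gives $H(\lambda a,\lambda b)=\lambda H(a,b)+\frac\lambda2(a+5b)\ln\lambda$. Together with analyticity in $b$, this implies
\begin{equation}
H(c)=h_0c+h_1+\tfrac12(1+5c)\ln c+o(1),\qquad c\to\infty,
\end{equation}
with real $h_0$ and $h_1$. The total coefficient of $\ln c$ in Eq.~(\ref{Dhat}) is then
\[
-\frac{6c}{c-1}+\frac{1+5c}{c-1}+1=0 .
\]
Hence $\hat D=C_0'+C_1'/c+o(1/c)$, again with real constants.

Inserting the two expansions in Eq.~(\ref{Dx}) gives the finite limits $D(0)=C_0-C_1/2$ and $D(1)=C_0'-C_1'/2$. Any exponent other than $1-1/\gamma$ would have left a logarithm in $D$. The shape therefore vanishes as $S^{1-1/\gamma}$ at the start and as $(s-S)^{1-1/\gamma}$ at the end.

{\it Coefficients.} Let $\rho=(E-1)/(E+1)$. Then $1/(E+c)=(1-r)/[(E+1)(1-\rho r)]$ and $(E-c)/(E+c)=(\rho-r)/(1-\rho r)$. Equation~(\ref{Gseries}) gives $H=(1-r)^2\sum_NJ_Nr^N$, with
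\begin{equation}
J_N=\fp\int_0^\infty\!\frac{E^2\,dE}{(E-1)(E+1)^2}\sum_{n+j=N}
\left\{A_n\rho^j+B_n\left[(j+1)\rho^{j+1}-j\rho^{j-1}\right]\right\}.
\label{JN}
\end{equation}
Here f.p.\ denotes the constant term left after dropping powers of $\Lambda$ and $\ln\Lambda$. The pole at $E=1$ cancels in the sum, and the other poles lie at negative integers and half-integers. For such a rational integrand $\mathcal R$, the finite part is $-\sum\mathrm{Res}[\mathcal R(E)\ln(-E)]$, summed over those poles. Every $J_N$ is thus a rational number plus a rational combination of logarithms of integers. The first five are
\begin{align}
J_0&=\tfrac52,\qquad J_1=16\ln2+\tfrac72,\qquad
J_2=\tfrac{567}8\ln3-6\ln2-\tfrac{100}3,\nonumber\\
J_3&=\tfrac{11259}{20}\ln3-\tfrac{14462}{45}\ln2-314,\\
J_4&=\tfrac{18125}{432}\ln5+\tfrac{8019}2\ln3-\tfrac{89806}{27}\ln2-\tfrac{40537}{20}.\nonumber
\end{align}
Expanding the elementary terms of Eq.~(\ref{Dhat}),
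\begin{equation}
\hat D=\frac{(1-r)^3}{r}\sum_NJ_Nr^N-\frac5{2r}-\frac{21}4-2\ln2-\frac\gE4
-4r-\frac{15}8r^2-\frac{22}{15}r^3+\cdots .
\end{equation}
The pole at $r=0$ cancels, and the coefficients are listed in Table~\ref{tab}. Since $d_1\ne0$, no choice of the amplitude or of the exponent makes Eq.~(\ref{ansatz}) exact at order $\varepsilon$.

\begin{table}[h]
\caption{Leading coefficients of the universal function $D(x)=\sum_nd_nU_n(2x-1)$. The form (\ref{ansatz}) corresponds to $d_n=0$ for all $n\ge1$.}
\label{tab}
\begin{tabular}{ccr}
\hline\hline
$n$ & $d_n$ & Value\\ \hline
0 & $14\ln2-\frac{37}4-\frac14\gE$ & $0.3098$\\
1 & $\frac{567}8\ln3-54\ln2-\frac{121}3$ & $0.1009$\\
2 & $\frac{14013}{40}\ln3-\frac{11492}{45}\ln2-\frac{1663}8$ & $-0.0180$\\
3 & $J_4-3J_3+3J_2-J_1-\frac{22}{15}$ & $0.0051$\\
\hline\hline
\end{tabular}
\end{table}

The calculation is not restricted to surface tension. For an elastic kernel $|q|^\alpha$ near its upper critical dimension $2\alpha$, the variable $E=|q|^\alpha$ again has the loop measure $E\,dE$. Equation~(\ref{ct}) then gives $S_m\sim m^{-\alpha(2-3\kappa)}$ and $\tau_m\sim m^{-\alpha(1-\kappa)}$, so that again $\kappa=2-\gamma$ to first order. The same $D(x)$ therefore applies, up to a constant that depends on how the mass is introduced.

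\subsection{Asymmetry and area for all sizes}

Expanding Eq.~(\ref{result}) around $a=b$ gives the moments of the shape in $x$, including the contributions of $D_1$ and $D_2$. At $a=1$, Eq.~(\ref{Gseries}) reads
\begin{equation}
\frac G{1-r}=\frac1{(E+1)^2}+\frac{(E^2-2)\,r}{(E+1)^3(E+2)}
+\frac{(2E^4+E^3-11E^2-5E+9)\,r^2}{(E+1)^4(E+3)(2E+3)}+\cdots .
\end{equation}
Equation~(\ref{Q}) then gives $Q=Q_0+rQ_1+O(r^2)$, with
\begin{align}
Q_0&=-\frac{E^2+5E+8}{(E+1)^3(E+2)},\\
Q_1&=\frac{13}{(E+1)^4}-\frac{5}{2(E+1)^3}+\frac{45}{4(E+1)^2}-\frac{133}{8(E+1)}
+\frac{5}{8(E+3)}+\frac{32}{2E+3}.\nonumber
\end{align}
For general $a=\nu(1-r)$ and $b=\nu(1+r)$, homogeneity gives $Q=\nu^{-4}[Q_0(E/\nu)+rK(E/\nu)]+O(r^2)$, where
\begin{equation}
K=Q_1+4Q_0+EQ_0'=\frac{2E(E^2+E-1)}{(E+1)^4(E+2)^2(E+3)(2E+3)} .
\end{equation}
The moments $k_j=\int_0^\infty E^jK\,dE$ that we need are convergent and positive:
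\begin{align}
k_1&=\tfrac{207}8\ln3-16\ln2-\tfrac{52}3=0.002905,\nonumber\\
k_2&=\tfrac{79}3+28\ln2-\tfrac{333}8\ln3=0.011718,\\
k_3&=\tfrac{567}8\ln3-54\ln2-\tfrac{121}3=0.100865 .\nonumber
\end{align}
The equality $k_3=d_1$ checks the evaluation of Eq.~(\ref{JN}).

Now put $p_{1,2}=p\mp\delta$. To first order in $\delta$ we have $\nu^2=1+4p$ and $r=2\delta/\nu^2$. Differentiating Eqs.~(\ref{Mhat}) and (\ref{result}) at $\delta=0$ gives
\begin{equation}
\int_0^\infty\!ds\,s^2e^{-ps}\int_0^1\!dx\,(2x-1)M
=2\kappa\left(\frac{k_3}{\nu^4}+\frac{2k_2}{\nu^5}+\frac{k_1}{\nu^6}\right).
\end{equation}
The power $\nu^{-n}$ is the transform of $2^{-n}e^{-s/4}s^{n/2-1}/\Gamma(n/2)$, and $\int_0^1M_0\,dx=e^{-s/4}/4s$. The centroid $\bar x=\int_0^1x\langle V\rangle dx/\int_0^1\langle V\rangle dx$ is therefore
\begin{equation}
\bar x=\frac12+\kappa\left[\frac{k_3}4+\frac{k_2}{3\sqrt\pi}\sqrt s+\frac{k_1}{32}\,s\right]
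\simeq\frac12+\kappa\left[0.0252+0.0022\sqrt s+0.00009\,s\right].
\label{centroid}
\end{equation}
At this order, avalanches of every size lean towards their end, and larger ones lean more.

The area under the shape, $\int_0^s\langle V\rangle dS=\langle\int V^2dt\rangle_s$, is proportional to the mean energy of the voltage pulse. It follows from $a=b$. The finite parts of $\int E^jQ_0\,dE$ are $4\ln2-3$, $7-8\ln2$ and $16\ln2-11$ for $j=1,2,3$, so
\begin{equation}
\hat M=\frac1{b^2}\left\{1+\kappa\left[\ell+16\ln2-11+\frac{14-16\ln2}b
+\frac{4\ln2-3-2\Lambda-\ell}{b^2}\right]\right\}.
\end{equation}
Inverting, dividing by Eq.~(\ref{P1}), and including the factor $\sqrt{\sigma_0}/\eta_0$,
\begin{multline}
\int_0^s\!\langle V(S|s)\rangle\,dS=\frac{\sqrt\pi}2\,s^{2-1/\gamma}
\Big\{1+\kappa\Big[15\ln2-\frac{19}2-\frac\gE4\\
+(14-16\ln2-\pi)\sqrt{\frac s\pi}+\Big(5\ln2-\frac72\Big)\frac s4\Big]\Big\}.
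\label{area}
\end{multline}
The square bracket is approximately $0.753-0.131\sqrt s-0.0086\,s$. Unlike the semicircle (\ref{tree}), the shape is thus sensitive to the cutoff.

\subsection{Consequences for amorphous films}

For a $500$~nm FeSiB film, Ref.~\cite{Bohn14} reports $\gamma=1.80\pm0.03$. This corresponds to $\kappa\simeq0.2$, close to the value $2/9$ obtained by setting $\varepsilon=2$. Equation~(\ref{centroid}) then puts the centroid at $\bar x\simeq0.505$ for small avalanches. Truncating Eq.~(\ref{series}) after the terms in Table~\ref{tab} gives
\begin{equation}
\frac{\langle V(\frac34s|s)\rangle}{\langle V(\frac14s|s)\rangle}\simeq1+2\kappa(d_1-d_3)\simeq1.04 ,
\end{equation}
whereas Eq.~(\ref{ansatz}) gives exactly one. The smallness of the $d_n$ with $n\ge1$ explains why Eq.~(\ref{ansatz}) describes the measurements well.

The centroid and this ratio involve neither $S_m$ nor $\tau_m$ in the scaling regime, so they can be tested on existing time series with no adjustable parameter besides $\gamma$. Eddy currents skew pulses towards their beginning~\cite{ZCCD}. The intrinsic effect has the opposite sign, the same as at fixed duration~\cite{DLW14}, and should be looked for in thin films. Once $S_m$ and $\tau_m$ are determined as in Ref.~\cite{Durin16}, Eqs.~(\ref{main}) and (\ref{area}) also predict the absolute height of the shape. We have not reanalyzed any data, and the terms of order $\varepsilon^2$ could change these estimates at $d=2$.

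\section{Conclusion}

We have calculated the average shape of Barkhausen avalanches as a function of the magnetization, at fixed size, to first order in $\varepsilon$. Equations~(\ref{result}) and (\ref{Q}) give its Laplace transform for all sizes. Equations~(\ref{main})--(\ref{Dx}) give the shape itself in the scaling regime, with its amplitude.

The form proposed in Ref.~\cite{Bohn14} has the correct size dependence and the correct exponent at both ends, which we have derived. It is not the scaling function of the short-range class. The true shape contains a further universal factor, is skewed towards the end of the avalanche, and becomes more skewed near the cutoff.

Together with the two time-resolved shapes of Ref.~\cite{DLW14}, all three average shapes used in BN experiments are now known at one loop. A measurement of the centroid in amorphous films would test the prediction directly. Its extension to order $\varepsilon^2$ remains open.

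\begin{thebibliography}{99}
\bibitem{DZreview} G. Durin and S. Zapperi, in {\it The Science of Hysteresis}, Vol.~II, edited by G. Bertotti and I. Mayergoyz (Academic Press, Amsterdam, 2006), p.~181.
\bibitem{Sethna} J. P. Sethna, K. A. Dahmen, and C. R. Myers, Nature {\bf 410}, 242 (2001).
\bibitem{DZ2000} G. Durin and S. Zapperi, Phys. Rev. Lett. {\bf 84}, 4705 (2000).
\bibitem{ZCDS} S. Zapperi, P. Cizeau, G. Durin, and H. E. Stanley, Phys. Rev. B {\bf 58}, 6353 (1998).
\bibitem{Papa} S. Papanikolaou, F. Bohn, R. L. Sommer, G. Durin, S. Zapperi, and J. P. Sethna, Nat. Phys. {\bf 7}, 316 (2011).
\bibitem{Bohn14} F. Bohn, M. A. Corr\^ea, M. Carara, S. Papanikolaou, G. Durin, and R. L. Sommer, Phys. Rev. E {\bf 90}, 032821 (2014); arXiv:1407.0396.
\bibitem{Laurson} L. Laurson {\it et al.}, Nat. Commun. {\bf 4}, 2927 (2013).
\bibitem{Bohn18} F. Bohn {\it et al.}, Sci. Rep. {\bf 8}, 11294 (2018); arXiv:1801.09948.
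\bibitem{ABBM} B. Alessandro, C. Beatrice, G. Bertotti, and A. Montorsi, J. Appl. Phys. {\bf 68}, 2901 (1990).
\bibitem{BCC} A. Baldassarri, F. Colaiori, and C. Castellano, Phys. Rev. Lett. {\bf 90}, 060601 (2003).
\bibitem{Colaiori} F. Colaiori, Adv. Phys. {\bf 57}, 287 (2008).
\bibitem{ZCCD} S. Zapperi, C. Castellano, F. Colaiori, and G. Durin, Nat. Phys. {\bf 1}, 46 (2005).
\bibitem{DLW13} A. Dobrinevski, P. Le Doussal, and K. J. Wiese, Phys. Rev. E {\bf 88}, 032106 (2013).
\bibitem{BP} A. Baldassarri and A. Puglisi, arXiv:2606.07268.
\bibitem{LW12} P. Le Doussal and K. J. Wiese, EPL {\bf 97}, 46004 (2012).
\bibitem{LW13} P. Le Doussal and K. J. Wiese, Phys. Rev. E {\bf 88}, 022106 (2013).
\bibitem{DLW14} A. Dobrinevski, P. Le Doussal, and K. J. Wiese, EPL {\bf 108}, 66002 (2014); arXiv:1407.7353.
\bibitem{Durin16} G. Durin, F. Bohn, M. A. Corr\^ea, R. L. Sommer, P. Le Doussal, and K. J. Wiese, Phys. Rev. Lett. {\bf 117}, 087201 (2016).
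\bibitem{TL} T. Thiery and P. Le Doussal, EPL {\bf 114}, 36003 (2016); arXiv:1601.00174.
\bibitem{LMW} P. Le Doussal, A. A. Middleton, and K. J. Wiese, Phys. Rev. E {\bf 79}, 050101(R) (2009); P. Le Doussal and K. J. Wiese, Phys. Rev. E {\bf 79}, 051106 (2009).
\end{thebibliography}

\end{document}
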